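\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\LCliff}{LCliff}
\DeclareMathOperator{\RCliff}{RCliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Green's conjecture for general ribbons]{A short proof of Green's conjecture for general ribbons on higher genus curves}
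\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deopurkar and Mukherjee proved that a general ribbon of arithmetic genus $p_a\geq\max\{3g+7,6g-4\}$ on a general curve of genus $g$ has maximal gonality and satisfies Green's conjecture. We give a short proof, valid for $p_a\geq\max\{4g+2,4\}$. Like theirs, it starts from the theorems of Voisin and Hirschowitz--Ramanan. The main step is to reglue a pencil of double covers by the exponential of a vector field. This places a given ribbon in a two-parameter family whose other members have at most one node.
\end{abstract}

\maketitle

\section{Introduction}

Green's conjecture \cite{G84} compares two invariants of a smooth projective curve. One is the Clifford index, which measures how special its linear series are. The other is the first step at which the minimal free resolution of its canonical ring ceases to be linear. Bayer, Eisenbud and Green \cite{BE95,EG95} extended the comparison to a class of non-reduced curves, hoping to reach general smooth curves by degeneration.

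\begin{definition}
Let $C$ be a smooth connected projective curve and $L$ a line bundle on it. A \emph{ribbon} on $C$ with conormal bundle $L$ is a scheme $\tC$ that contains $C$ as the subscheme defined by a square-zero ideal isomorphic to $L$.
\end{definition}

For general smooth curves, the conjecture was settled by Voisin \cite{V02,V05} using K3 surfaces. Combined with work of Hirschowitz and Ramanan \cite{HR98}, her theorem covers every smooth curve of odd genus and maximal gonality. Aprodu \cite{A05} extended this to stable curves with very ample canonical bundle. Deopurkar \cite{D18} deduced the conjecture for ribbons on $\PP^1$, for which Raicu--Sam \cite{RS22} and Park \cite{P22} later found direct proofs. Ribbons on curves of higher genus were treated by Deopurkar and Mukherjee \cite{DM24}. The purpose of this note is to simplify the proof of their main theorem.

\subsection{Results}
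Write $\gon$, $\LCliff$ and $\RCliff$ for the gonality, the linear series Clifford index and the resolution Clifford index. The definitions are those of \cite{DM24}, and are recalled in Sections~\ref{sec:can} and~\ref{sec:cliff}.

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g$, and let $L$ be any line bundle on $C$ such that $p_a=2g-1-\deg L$ satisfies
\begin{equation}\label{range}
p_a\geq\max\{4g+2,\,4\}.
\end{equation}
Then a general ribbon $\tC$ on $C$ with conormal bundle $L$ has
\[
\RCliff(\tC)=\LCliff(\tC)=\gon(\tC)-2=\left\lfloor\frac{p_a-1}{2}\right\rfloor .
\]
\end{theorem}

The number $p_a$ is the arithmetic genus of $\tC$. Since $\max\{3g+7,6g-4\}\geq 4g+4$ for all $g$, the statement contains \cite[Theorem~1.2]{DM24}.

We keep the outline of \cite{D18,DM24}. A ribbon of genus $2k+1$ with extra syzygies has a pencil of degree $k+1$; a general ribbon has no such pencil; and even genus reduces to odd genus. We also start from the same results of Voisin and Hirschowitz--Ramanan (Theorem~\ref{HRV}), which say nothing about ribbons. An input of this strength is to be expected, because Theorem~\ref{main} implies the generic Green conjecture by smoothing. The simplification lies in the passage to ribbons, and comes from three changes.

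First, we write down a deformation of any given ribbon over $\Bbbk[[t_0,t_1]]$ in which every other fiber is irreducible with at most one node (Proposition~\ref{family}). Extra syzygies are detected by one equation, so they spread from the ribbon to one of these fibers. This replaces the unobstructedness theorems and the analysis of versal deformations and of the stack of Gorenstein curves in \cite[\S6]{DM24}. It also makes it unnecessary to prove projective normality or to quote a smoothing theorem.

Second, we specialize a pencil by taking the limit of one of its divisors in the Hilbert scheme (Lemma~\ref{specialization}). This replaces the construction of limits of linear series in \cite[\S3.1]{DM24}.

Third, we attach a syzygy directly to a generalized linear series (Proposition~\ref{nonvanishing}). Nilpotent sections in the residual series do no harm, so the estimate responsible for the bound $6g-4$ disappears. The structure theorem for generalized line bundles, the blow-up index and secant varieties are not used anywhere.

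Several ingredients are borrowed. The link between ribbons and deformations of double covers is due to Fong \cite{F93} and Gonz\'alez \cite{Gon06}, and families of double covers are used in \cite{D18,DM24} to deform the split ribbon. The syzygy in Proposition~\ref{nonvanishing} is that of Green and Lazarsfeld \cite[Appendix]{G84}, treated in the determinantal spirit of Koh and Stillman \cite{KS89}. Section~\ref{sec:gon} proves in coordinates the part of \cite[Theorems~5.1 and~5.3]{DM24} that we need, and the dimension count there is theirs. The reduction to odd genus is an argument of Voisin \cite{V02}, adapted to ribbons in \cite{D18}. We prove all of these steps in full.

\subsection{Organization and conventions}
Section~\ref{sec:can} sets up ribbons and Koszul cohomology. Section~\ref{sec:cliff} deals with linear series, and Section~\ref{sec:gon} bounds the gonality of a general ribbon from below. The deformation is constructed in Section~\ref{sec:family}, and Theorem~\ref{main} is proved in Section~\ref{sec:green}.

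The ground field $\Bbbk$ is algebraically closed of characteristic zero. Curves are projective, families are flat and projective, and fibers are geometric fibers. Throughout, $\tC$ is a ribbon with conormal bundle $L$ on a smooth curve $C$ of genus $g$, and \eqref{range} holds. Set $d_0=\lfloor (p_a+3)/2\rfloor$. Since $p_a-d_0=\lfloor p_a/2\rfloor-1\geq\max\{2g,1\}$, we have
\begin{equation}\label{numerics}
d_0\leq p_a-1,\qquad d_0<-\deg L,\qquad -\deg L\geq 2g+3 .
\end{equation}

\section{Canonical bundle and Koszul cohomology of a ribbon}\label{sec:can}

Ribbons on $C$ with conormal bundle $L$ are classified by $H^1(T_C\otimes L)$ \cite[Theorem~1.2]{BE95}, and a general ribbon is one whose class is general in this vector space. Concretely, cover $C$ by two affine open sets $U_0$ and $U_1$, and represent a class by a derivation $\theta\colon\cO_C\to L$ on $U_{01}=U_0\cap U_1$. Then $\cO_{\tC}$ is obtained by gluing the square-zero extensions $\cO_{U_i}\oplus L|_{U_i}$ by
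\begin{equation}\label{gluing}
h+\eta\longmapsto h+\eta+\theta(h)\qquad (h\in\cO_C,\ \eta\in L).
\end{equation}

Call a curve $Y$ \emph{good} if it is Gorenstein, $h^0(\cO_Y)=1$, and its dualizing sheaf $\omega_Y$ is globally generated. This is an open condition in families.

\begin{lemma}\label{good}
The ribbon $\tC$ is good.
\end{lemma}

\begin{proof}
Locally $\tC$ is the divisor $y^2=0$ on a smooth surface, and $h^0(\cO_{\tC})=1$ because $\deg L<0$. Applying $\mathcal{H}om(-,\omega_{\tC})$ to $0\to L\to\cO_{\tC}\to\cO_C\to0$ gives
\[
0\to\omega_C\to\omega_{\tC}\to\omega_C\otimes L^{-1}\to0 .
\]
The quotient has degree $p_a-1\geq2g$, so it is globally generated. The three terms have $g$, $p_a$ and $p_a-g$ independent sections, so all sections of the quotient lift. By Nakayama's lemma, the lifts generate $\omega_{\tC}$.
\end{proof}

Let $Y$ be a good curve of arithmetic genus $p_a$, and put $\omega=\omega_Y$ and $V=H^0(\omega)$. We write $K_{i,q}(Y)$ for the homology of the Koszul complex
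\[
\ext{i+1}V\otimes H^0(\omega^{q-1})\xrightarrow{\ \partial\ }\ext{i}V\otimes H^0(\omega^{q})\xrightarrow{\ \partial\ }\ext{i-1}V\otimes H^0(\omega^{q+1}),
\]
and $\RCliff(Y)$ for the least $i$ with $K_{i,2}(Y)\neq0$. The groups $K_{j,1}(Y)$ with $j\geq1$ form the linear strand of the minimal resolution of $\bigoplus_q H^0(\omega^q)$ over $\Sym V$. Hence if one of them vanishes, so do all later ones.

Let $M$ be the kernel of $V\otimes\cO_Y\to\omega$. The cycles in the middle term above are the sections of $\ext{i}M\otimes\omega^q$, so
\[
K_{i,2}(Y)=\ker\Big(H^1\big(\ext{i+1}M\otimes\omega\big)\to\ext{i+1}V\otimes H^1(\omega)\Big).
\]
Serre duality and the isomorphism $\ext{i+1}M^*\cong\ext{p_a-2-i}M\otimes\omega$ now give the usual duality
\begin{equation}\label{duality}
K_{i,2}(Y)^*\cong K_{p_a-2-i,1}(Y).
\end{equation}
The following observation goes back to \cite{HR98}.

\begin{lemma}\label{equation}
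In a family of good curves of genus $2k+1$ over an integral noetherian base, the locus where $K_{k,1}\neq0$ is locally the zero set of one function.
\end{lemma}

\begin{proof}
On each fiber, the map
\[
\partial\colon\big(\ext{k}V\otimes V\big)\big/\ext{k+1}V\longrightarrow H^0\big(\ext{k-1}M\otimes\omega^2\big)
\]
has kernel $K_{k,1}$ and cokernel $K_{k-1,2}$. These have equal dimension by \eqref{duality}. So the target has the same dimension as the source, which is constant. By Grauert's theorem, $\partial$ comes from a map between vector bundles of equal rank on the base. Take its determinant.
\end{proof}

\section{Linear series on a ribbon and the two Clifford indices}\label{sec:cliff}

We use the terminology of \cite{EG95}. A \emph{generalized line bundle} on $\tC$ is a torsion-free coherent sheaf $F$ that is invertible at the generic point. Its degree is $\chi(F)-\chi(\cO_{\tC})$. Both $\overline F=F|_C/\text{torsion}$ and the kernel of $F\to\overline F$ are line bundles on $C$. A $g^r_d$ consists of such an $F$ of degree $d$ and an $(r+1)$-dimensional space $W\subset H^0(F)$ that injects into $H^0(\overline F)$. The last condition says that every non-zero element of $W$ generates $F$ at the generic point. Finally, $\gon(\tC)$ is the least degree of a $g^1_d$, and $\LCliff(\tC)$ is the least value of $d-2r$ over all $g^r_d$ with $r\geq1$ and $d\leq p_a-1$.

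\subsection{Specialization of pencils}
Call a finite subscheme $Z$ of a good curve $Y$ \emph{dependent} if $h^1(I_Z\otimes\omega_Y)\geq2$, or equivalently if $\dim\Hom(I_Z,\cO_Y)\geq2$. On a smooth curve, these are the divisors that move in a pencil.

\begin{lemma}\label{specialization}
\leavevmode
\begin{enumerate}
\item In a family of good curves, the locus of fibers that have a dependent subscheme of length $d$ is closed.
\item If $\tC$ has a dependent subscheme of length $d<-\deg L$, then it has a $g^1_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h^1(I_Z\otimes\omega)$ is upper semicontinuous on the relative Hilbert scheme of $d$ points, which is proper over the base. This proves (1).

For (2), let $Z$ be the subscheme and put $F=\mathcal{H}om(I_Z,\cO_{\tC})$. This is a generalized line bundle with $h^0(F)\geq2$. As $\tC$ is Gorenstein, $F/\cO_{\tC}=\mathcal{E}xt^1(\cO_Z,\cO_{\tC})$ has length $d$, so $\deg F=d$. Let $N$ be the kernel of $F\to\overline F$. Then $N/L$ embeds in $F/\cO_{\tC}$, so $\deg N\leq\deg L+d<0$. Hence $H^0(F)$ injects into $H^0(\overline F)$.
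\end{proof}

\subsection{Syzygies from generalized linear series}

\begin{proposition}\label{nonvanishing}
If $\tC$ has a $g^r_d$ with $r\geq1$ and $d\leq p_a-1$, then $K_{p_a-2-(d-2r),1}(\tC)\neq0$. Hence $\RCliff(\tC)\leq\LCliff(\tC)$.
\end{proposition}

\begin{proof}
Let $(W,F)$ be the series, and put $s=r+p_a-1-d\geq1$. By Riemann--Roch, $\Hom(F,\omega)=H^1(F)^*$ contains a subspace $W'$ of dimension $s+1$. If $u\in W$ and $w\in W'$ are non-zero, then so is their product $uw\in V$, because $u$ generates $F$ generically and $\omega$ is torsion-free. Multiplication therefore defines a morphism $\PP^r\times\PP^s\to\PP^{p_a-1}$. It pulls $\cO(1)$ back to an ample bundle, so it is finite, and in characteristic zero its differential is injective at some point $([u_0],[w_0])$. Complete $u_0$ and $w_0$ to bases $(u_i)$ of $W$ and $(w_j)$ of $W'$. Injectivity of the differential means that the vectors
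\[
a_i=u_iw_0\quad(0\leq i\leq r),\qquad b_j=u_0w_j\quad(1\leq j\leq s)
\]
are linearly independent. Extend them to a basis of $V$.

Let $A_i$ be the wedge product of all the $a$'s except $a_i$, and $B_j$ that of all the $b$'s except $b_j$. Set
\[
\gamma=\sum_{i=0}^r\sum_{j=1}^s(-1)^{i+j}A_i\wedge B_j\otimes u_iw_j\ \in\ \ext{r+s-1}V\otimes V .
\]
We may check that $\partial\gamma=0$ at the generic point of $\tC$, after trivializing $F$ and $\omega$. There $\gamma$ is the product of $\sum(-1)^iA_i\otimes u_i$ and $\sum(-1)^jB_j\otimes w_j$. Both factors are cycles, since $a_iu_l=a_lu_i$ and $b_jw_l=b_lw_j$. So $\gamma$ is a cycle by the Leibniz rule.

In a boundary $\partial\epsilon$, the basis vectors
\[
A_0\wedge B_1\otimes b_1\qquad\text{and}\qquad a_2\wedge\dots\wedge a_r\wedge b_1\wedge\dots\wedge b_s\otimes a_1
\]
have the same coefficient up to sign, namely that of $A_0\wedge b_1\wedge\dots\wedge b_s$ in $\epsilon$. In $\gamma$ their coefficients are $-1$ and $0$. Thus $K_{r+s-1,1}(\tC)\neq0$, and $r+s-1=p_a-2-(d-2r)$. The last assertion follows from \eqref{duality}.
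\end{proof}

\section{Gonality of a general ribbon}\label{sec:gon}

In this section we show that a pencil on $\tC$ makes the cocycle $\theta$ a coboundary with controlled poles, and then count parameters.

\begin{lemma}\label{pencil}
Suppose that $\tC$ has a $g^1_d$. Then there are a map $f\colon C\to\PP^1$ of degree $n\geq1$, with ramification divisor $R$, and an effective divisor $\beta$ of degree $b$, such that $2n+b\leq d$ and the class of $\tC$ lies in the kernel of
\begin{equation}\label{kernel}
H^1(T_C\otimes L)\to H^1\big(T_C\otimes L(R+\beta)\big).
\end{equation}
\end{lemma}

\begin{proof}
The ratio of two sections spanning the pencil is a rational function $\phi$ on $\tC$ whose restriction $f$ to $C$ is non-constant. The two sections generate a subsheaf isomorphic to $G=\cO_{\tC}+\cO_{\tC}\,\phi$, so $\deg G\leq d$. Let $P$ be the polar divisor of $f$ and $n$ its degree. Then $\overline G=\cO_C(P)$. The kernel of $G\to\overline G$ contains $L\cdot G=L(P)$, so it equals $L(P+\beta)$ for an effective divisor $\beta$. Thus $2n+b=\deg G\leq d$.

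In the chart over $U_i$, write $\phi=f+\eta_i$, with $\eta_i$ a rational section of $L$. If $z$ is a local equation of $P$ at a point of $U_i$, then $z\eta_i=z\phi-zf$ is a local section of $G$, and hence of $L(P+\beta)$. So $\eta_i$ is a section of $L(2P+\beta)$ over $U_i$. Since $df$ has divisor $R-2P$, the quotient $\eta_i/df$ is a section of $T_C\otimes L(R+\beta)$ over $U_i$. By \eqref{gluing} we have $\eta_1-\eta_0=\theta(f)$, that is, $\theta=\eta_1/df-\eta_0/df$.
\end{proof}

By the Brill--Noether theorem \cite[Chapter~V, (1.5)]{ACGH}, the pencils of degree $n$ on a general curve of genus $g$ form a variety of dimension $2n-g-2$, empty if this number is negative. This is the only generality that we require of $C$.

\begin{proposition}\label{general}
If $C$ and $\tC$ are general, then $\tC$ has no $g^1_d$ with $2d\leq p_a+1$.
\end{proposition}

\begin{proof}
Fix $n$ and $b$ with $2n+b\leq d$; there are finitely many choices. The pairs $(R,\beta)$ depend on at most $(2n-g-2)+b$ parameters. For each pair, the kernel of \eqref{kernel} has dimension at most $\deg(R+\beta)=2g-2+2n+b$. So these kernels sweep out a set of dimension at most
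\[
g-4+2(2n+b)\leq p_a+g-3 .
\]
But $h^1(T_C\otimes L)=p_a+g-2$ by Riemann--Roch. Now apply Lemma~\ref{pencil}.
\end{proof}

\section{A two-parameter deformation of a ribbon}\label{sec:family}

The split ribbon $y^2=0$ deforms to the double covers $y^2=v$. The derivation $\theta$ extends to these covers, and this lets us deform an arbitrary ribbon in the same way.

\begin{proposition}\label{family}
The ribbon $\tC$ is the closed fiber of a family of good curves over $S=\Spec\Bbbk[[t_0,t_1]]$ in which every other fiber is irreducible and smooth except for at most one node. The generic fiber is smooth.
\end{proposition}

\begin{proof}
\emph{The double covers.} Since $\deg L^{-2}\geq2g+3$, every divisor of degree at most $4$ imposes independent conditions on $|L^{-2}|$. So the members with a triple point or two double points have codimension at least $2$. Choose a general pencil $\langle v_0,v_1\rangle\subset H^0(L^{-2})$. It avoids these members, and its general member is reduced. Let $\mathcal Y\to C\times S$ be the double cover with algebra $\cO\oplus L$ defined by $v=t_0v_0+t_1v_1$. Its closed fiber is the split ribbon, its generic fiber is smooth, and each remaining fiber is smooth except for at most one node.

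\emph{Regluing.} Choose the cover of $C$ so that $L$ has a generator $y$ on $U_{01}$, and write $\theta=y\delta$ for a vector field $\delta$ on $U_{01}$. Over $U_{01}$, the equation of $\mathcal Y$ is $y^2=v$. The $\Bbbk[[t_0,t_1]]$-linear derivation
\[
D=y\,\delta+\tfrac12\,\delta(v)\,\frac{\partial}{\partial y}
\]
kills $y^2-v$, so it acts on the functions on $\mathcal Y|_{U_{01}}$. Modulo $\mathfrak m=(t_0,t_1)$ it is the map $h+\eta\mapsto\theta(h)$, whose square is zero. Let $\mathcal Y_n$ be the reduction of $\mathcal Y$ modulo $\mathfrak m^{n+1}$. Then $D$ is nilpotent on $\mathcal Y_n|_{U_{01}}$, so $\exp D$ is an automorphism of this scheme, and it reduces to \eqref{gluing} modulo $\mathfrak m$.

Glue $\mathcal Y_n|_{U_0}$ to $\mathcal Y_n|_{U_1}$ by $\exp D$. This gives a compatible system of flat deformations $\mathcal X_n$ of $\mathcal X_0=\tC$. An ample line bundle on $\tC$ lifts to all of them, because $H^2(\cO_{\tC})=0$. By Grothendieck's algebraization theorem \cite[5.4.5]{EGA}, they are the reductions of a family $\mathcal X\to S$. Its fibers are good and have planar singularities, since both conditions are open and hold for $\tC$.

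\emph{The singularities do not change.} Let $\Sing$ denote the relative singular scheme, defined by the first Fitting ideal of the relative differentials. Its formation commutes with base change. The ideal of $\Sing\mathcal Y$ is generated by $y$ and the derivative of $v$ along $C$. The derivation $D$ takes values in this ideal, so $\exp D$ restricts to the identity on $\Sing\mathcal Y_n|_{U_{01}}$. Hence $\Sing\mathcal X_n\cong\Sing\mathcal Y_n$, compatibly in $n$. A proper $S$-scheme is determined by its formal completion \cite[5.4.1]{EGA}, so $\Sing\mathcal X\cong\Sing\mathcal Y$ over $S$.

It follows that the generic fiber of $\mathcal X$ is smooth, and that the singular scheme of any fiber other than $\tC$ is empty or one reduced point. A planar singularity with reduced singular scheme is a node. Finally, a good curve is connected, and it has no separating node, since all sections of $\omega$ vanish at such a node by the residue theorem. So these fibers are irreducible.
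\end{proof}

\section{Green's conjecture for a general ribbon on a general curve}\label{sec:green}

We first state the results on syzygies that we quote. By the Lefschetz principle, they hold over every algebraically closed field of characteristic zero.

\begin{theorem}[Voisin, Hirschowitz--Ramanan]\label{HRV}
Let $k\geq2$.
\begin{enumerate}
\item There is a smooth K3 surface in $\PP^{2k+1}$ whose hyperplane sections, which have genus $2k+1$, all satisfy $K_{k,1}=0$ \textup{\cite{V05}}.
\item A smooth curve of genus $2k+1$ with $K_{k,1}\neq0$ has a $g^1_{k+1}$ \textup{(\cite{HR98,V05}; see \cite[Theorem~1]{A05})}.
\end{enumerate}
\end{theorem}

We need to allow one node, and repeat the argument of \cite[Proposition~7]{A05} for this purpose.

\begin{corollary}\label{nodal}
Let $Y$ be an irreducible curve of genus $2k+1\geq5$ that is smooth except for at most one node. If $K_{k,1}(Y)\neq0$, then $Y$ has a dependent subscheme of length $k+1$.
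\end{corollary}

\begin{proof}
Such curves are good. They form an open part of the smooth stack $\overline{\mathcal M}_{2k+1}$, in which the singular ones form an irreducible divisor $\Delta$. By Lemma~\ref{equation}, each component of the locus $K_{k,1}\neq0$ has codimension at most one. No component equals $\Delta$, by Theorem~\ref{HRV}(1) applied to a singular member of a Lefschetz pencil. So $Y$ is a limit of smooth curves with $K_{k,1}\neq0$. Apply Theorem~\ref{HRV}(2) and Lemma~\ref{specialization}(1).
\end{proof}

The next statement holds for every $C$ and every ribbon in the range \eqref{range}.

\begin{proposition}\label{transfer}
The ribbon $\tC$ has a $g^1_{d_0}$. If $p_a=2k+1$ and $K_{k,1}(\tC)\neq0$, then it also has a $g^1_{k+1}$.
\end{proposition}

\begin{proof}
Take the family of Proposition~\ref{family}. By Lemma~\ref{specialization} and \eqref{numerics}, if any fiber has a dependent subscheme of length $d\leq d_0$, then $\tC$ has a $g^1_d$. The generic fiber has a pencil of degree $d_0$, as does every smooth curve of genus $p_a$ \cite[Chapter~V, (1.1)]{ACGH}. This gives the first assertion.

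For the second, Lemma~\ref{equation} shows that the locus $K_{k,1}\neq0$ in $S$ is cut out by one equation. It contains the closed point and $\dim S=2$, so it contains another point. Corollary~\ref{nodal} applies to the fiber over that point.
\end{proof}

\begin{proposition}\label{vanishing}
If $C$ and $\tC$ are general and $k=\lfloor p_a/2\rfloor$, then $K_{k,1}(\tC)=0$.
\end{proposition}

\begin{proof}
For $p_a=2k+1$, combine Propositions~\ref{general} and~\ref{transfer}.

For $p_a=2k$, fix $x\in C$. The map $H^1(T_C\otimes L(-x))\to H^1(T_C\otimes L)$ is surjective. So $\tC$ is defined by the same cocycle as a general ribbon $\tC'$ with conormal bundle $L(-x)$, and $K_{k,1}(\tC')=0$ by the odd case. The inclusion $\cO_{\tC'}\subset\cO_{\tC}$ dualizes to an inclusion $\omega_{\tC}\subset\omega_{\tC'}$, and both are equalities away from $x$. In particular $V\subset V'=H^0(\omega_{\tC'})$.

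A cycle $\gamma\in\ext{k}V\otimes V$ for $\tC$ is also a cycle for $\tC'$, since this can be checked away from $x$. Hence $\gamma=\partial\epsilon$ with $\epsilon\in\ext{k+1}V'$. The wedge product $\ext{k}V'\otimes V'\to\ext{k+1}V'$ sends $\gamma$ to $\pm(k+1)\epsilon$. Therefore $\epsilon\in\ext{k+1}V$, and $\gamma$ is a boundary for $\tC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{vanishing}, $K_{j,1}(\tC)=0$ for all $j\geq\lfloor p_a/2\rfloor$. With \eqref{duality}, this gives the first inequality in
\[
\left\lfloor\frac{p_a-1}{2}\right\rfloor\leq\RCliff(\tC)\leq\LCliff(\tC)\leq\gon(\tC)-2\leq d_0-2=\left\lfloor\frac{p_a-1}{2}\right\rfloor .
\]
The second is Proposition~\ref{nonvanishing}, and the fourth is Proposition~\ref{transfer}. The third holds because $\gon(\tC)\leq d_0\leq p_a-1$, so that a pencil of least degree contributes to $\LCliff(\tC)$. Hence all four are equalities.
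\end{proof}

\end{document}
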